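\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\axis}{axis}
\DeclareMathOperator{\PSL}{PSL}

\title[Rank of Thick Fibered $3$-Manifolds]{A Short Proof of the Rank Theorem for \\ Thick Fibered Hyperbolic $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The \emph{rank} of a group is the size of its smallest generating set. White \cite{white} related the rank of a closed hyperbolic $3$-manifold group to the geometry of the manifold by representing a generating set as a graph and making that graph as short as possible. This note gives a short and effective proof of one application of his method.

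Suppose that $M$ fibers over the circle and that the fiber is $\Sigma_g$, the closed orientable surface of genus $g$. The exact sequence
$$1 \to \pi_1(\Sigma_g) \to \pi_1(M) \to \BZ \to 1$$
gives $\rank(\pi_1(M)) \le 2g+1$. Souto \cite{souto} obtained equality when the monodromy is a high power of a fixed pseudo-Anosov map. Biringer \cite{biringer} then proved the finiteness statement below, which we recover together with an explicit bound.

\begin{theorem}\label{main}
Fix $\epsilon>0$ and $g$. Among the $\epsilon$-thick hyperbolic $3$-manifolds $M$ that fiber over the circle with fiber $\Sigma_g$, only finitely many have $\rank(\pi_1(M)) \ne 2g+1$. If $\epsilon \le 1$, each of the exceptions satisfies
$$\diam(M) \le n^{24g}, \qquad \text{where } n = \lceil 8g/\epsilon^2 \rceil .$$
\end{theorem}

Here \emph{$\epsilon$-thick} means that every essential loop has length at least $2\epsilon$. We do not require $M$ to be orientable.

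Biringer and Souto \cite{curve} later proved a stronger rank theorem: equality holds whenever the monodromy has large translation distance in the curve complex. The counterpart for Heegaard genus is due to Bachman and Schleimer \cite{bs}. The proof in \cite{curve} keeps the outline of \cite{biringer} and adds tools for the thin parts. Its authors remark that their constant could be made explicit.

We also use that outline, which goes back to Souto. Take a short graph that carries $\pi_1(M)$ and has rank at most $2g$. If a subgraph has bounded length and all its loops lie in the fiber group, then the components of its preimage in $\Hyp^3$ are uniformly quasiconvex. Since $\pi_1(M)$ is not a free product, some further edge must then have bounded length. Adding edges one at a time, we reach a bounded loop that goes around the circle, and this bounds $\diam(M)$.

The simplification is in the two main steps.
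\begin{itemize}
\item In \cite{biringer}, uniform quasiconvexity comes from tameness, the covering theorem, and a compactness argument that uses short markings and strong convergence. None of these is used here. We show by counting balls that the relevant convex hull is either uniformly close to the graph or equal to $\Hyp^3$. A nearest point projection excludes the second case.
\item The new short edge is found in \cite{biringer,curve} through a theory of minimal graphs, thickened convex hulls and relative lengths. We find it by ping-pong with the perpendicular bisectors of the edges, which takes three thin triangles.
\end{itemize}
Apart from textbook material, the proof uses Canary's Filling Theorem and the classical area bound for the boundary of a convex core.

Several ideas are borrowed. Proposition \ref{edge} is a form of Souto's result on quasiconvex subgraphs \cite[Section 3]{souto}, which is in turn a case of a theorem of Kapovich and Weidmann \cite{kw}. The move in Lemma \ref{slide} appears in Souto's proof. Estimating a convex core through its boundary is proposed in a passage commented out of the arXiv source of \cite{biringer}, and related estimates occur in \cite{curve,thick}. Step 2 of Proposition \ref{hull} is in the spirit of Thurston's covering theorem \cite{canary}. The projection in the appendix is Mitra's \cite{mitra}.

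Section \ref{prelims} fixes notation and states the two quoted results. Section \ref{short} treats quasiconvexity, Section \ref{carrier} produces the short edge, and Section \ref{end} proves Theorem \ref{main}. The appendix proves a known fact about limit sets that is needed in Section \ref{short}.

\section{Preliminaries}\label{prelims}

Sphere and torus bundles are not hyperbolic, so $g \ge 2$. Decreasing $\epsilon$ if necessary, we take $\epsilon \le 1$. The integer $n = \lceil 8g/\epsilon^2\rceil$ then satisfies $n \ge 16$ and $n \ge 4+\log(1/\epsilon)$.

Throughout, $M = \Hyp^3/\Gamma$ is $\epsilon$-thick and fibers with fiber $\Sigma_g$. Let $S \lhd \Gamma$ be the fiber group, let $N = \Hyp^3/S \cong \Sigma_g \times \BR$ be the cyclic cover, and let $\pi : \Hyp^3 \to N$ be the projection. We write $\Lambda(H)$ for the limit set of a subgroup $H$. As $S$ is a nontrivial normal subgroup of a cocompact group, $\Lambda(S) = \partial\Hyp^3$.

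In $\Hyp^3$, each side of a geodesic triangle lies within distance $1$ of the union of the other two. Neighborhoods of convex sets are convex, and nearest point projection onto a closed convex set is $1$-Lipschitz. Finally, for $1 \ne \gamma \in S$ and $x \in \Hyp^3$ we have
\begin{equation}\label{axis}
d(x,\axis(\gamma)) \le \tfrac12\, d(x,\gamma x) + \log(1/\epsilon).
\end{equation}
This follows from $\sinh(d(x,\gamma x)/2) \ge \cosh(d(x,\axis(\gamma)))\sinh(\tau/2)$, where $\tau \ge 2\epsilon$ is the translation length of $\gamma$.

\subsection{Simplicial Hyperbolic Surfaces}
Canary's Filling Theorem \cite{canary} says that each point of $N$ lies in the image of a simplicial hyperbolic surface $\Sigma_g \to N$ that is a homotopy equivalence; see \cite[Section 3.2]{curve} for this formulation. Such a map is $1$-Lipschitz for a cone metric on $\Sigma_g$ of curvature at most $-1$. That metric is $\epsilon$-thick and has area at most $4\pi(g-1)$. It therefore admits at most $4(g-1)/\epsilon^2$ disjoint discs of radius $\epsilon$, and its diameter is at most $8(g-1)/\epsilon \le n$. We record the consequence.

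\begin{theorem}[Small Fibers]\label{fill}
Every point of $N$ lies in a set $F$ of diameter at most $n$ that is the image of a homotopy equivalence $\Sigma_g \to N$.
\end{theorem}

We call $F$ a \emph{small fiber}. Its preimage $\pi^{-1}(F)$ is connected, being the image of the universal cover of $\Sigma_g$.

\subsection{Convex Hull Boundaries}
The next statement combines the Ahlfors--Bers area inequality \cite{ahlfors,bers} with Thurston's description of the boundary of a convex core \cite{thurston,em}.

\begin{theorem}[Area Bound]\label{area}
Let $H < \PSL(2,\mathbb C)$ be a nonelementary discrete group with $k$ generators and no torsion or parabolics. Let $C \subset \Hyp^3$ be the convex hull of $\Lambda(H)$. In its path metric, $\partial C/H$ is a closed hyperbolic surface, possibly empty or disconnected, of area at most $4\pi(k-1)$.
\end{theorem}

As usual, when $C$ lies in a plane the surface $\partial C$ is understood to be the double of $C$. In either case $\partial C \cup \Lambda(H)$ is a $2$-sphere, as one sees in the Klein model.

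\section{Short Graphs in the Cyclic Cover}\label{short}

Our graphs come with maps to $\Hyp^3$ or to one of its quotients. Lengths and distances always refer to images under these maps, which need not be injective.

We need one qualitative fact. It follows from a theorem of Scott and Swarup \cite{ss}, but we prove it directly in Appendix \ref{app}.

\begin{lemma}\label{limit}
If $H<S$ is finitely generated and of infinite index, then $\Lambda(H) \ne \partial\Hyp^3$.
\end{lemma}

The lemma applies to any subgroup of $S$ with fewer than $2g$ generators, because a subgroup of finite index spans $H_1(S;\mathbb Q) = \mathbb Q^{2g}$.

\begin{prop}[Hulls of Short Graphs]\label{hull}
Let $H<S$ have fewer than $2g$ generators. Let $Z$ be a connected graph with a free $H$-action and an equivariant map to $\Hyp^3$. Suppose that $Z/H$ is finite and has length at most $L$, where $L \ge n$. Then $Z$ lies in a closed, convex, $H$-invariant set all of whose points are within $17n^2L$ of $Z$.
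\end{prop}

\begin{proof}
If $H$ is trivial, take a ball of radius $L$ centered on $Z$. Otherwise, let $C$ be the convex hull of $\Lambda = \Lambda(H)$ and let $r : \Hyp^3 \to C$ be the nearest point projection. The set $r(Z)$ is connected and $H$-invariant, and $r(Z)/H$ has diameter at most $L$. Balls below are closed.

\medskip\noindent\emph{Step 1: $\partial C/H$ is covered by $n$ balls of radius $2L$ in $\Hyp^3/H$.}

If $H$ is cyclic, then $C$ is a line and equals $r(Z)$, so one ball suffices. Otherwise Theorem \ref{area} applies, and $\partial C/H$ has area at most $4\pi(2g-2)$. Consider the points of this surface where its injectivity radius is at least $\epsilon$. A maximal $2\epsilon$-separated set of such points has at most $4\pi(2g-2)/\pi\epsilon^2 \le n-1$ elements. So these points are covered by $n-1$ balls of radius $2\epsilon$. We show that all remaining points are within $\epsilon$ of $r(Z)/H$, so that one more ball covers them.

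Through any remaining point there is a simple loop of length less than $2\epsilon$ that is essential in $\partial C/H$. By thickness it is nullhomotopic in $\Hyp^3/H$. Hence it lifts to an essential simple closed curve $\alpha \subset \partial C$, passing through a lift $x$ of the point. Since $\alpha$ is essential, both of its sides in the sphere $\partial C \cup \Lambda$ meet $\Lambda$. The geodesic cone from $x$ over $\alpha$ is a singular disc in $C \cap B(x,\epsilon)$, and it separates these two sides in the $3$-ball $C \cup \Lambda$. As $r(Z)$ is connected and accumulates at every point of $\Lambda$, it meets the cone. (If $C$ is planar, place $r(Z)$ on one sheet of the double; it must then meet $\alpha$ itself.) Thus $d(x,r(Z)) \le \epsilon$.

\medskip\noindent\emph{Step 2: every point of $C$ is within $7nL$ of $\partial C$.}

If not, $C$ contains a ball $B$ of radius $7nL$. Since $N$ is noncompact, the ball $\pi(B)$ contains $n+1$ points that are pairwise at least $7L$ apart. By Step 1, $\pi(\partial C)$ is covered by $n$ balls of radius $2L$. Each of the concentric balls of radius $3L$ contains at most one of our $n+1$ points. So one of these points is at distance greater than $L \ge n$ from $\pi(\partial C)$, and a small fiber $F$ through it misses $\pi(\partial C)$.

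The connected set $\pi^{-1}(F)$ meets $C$ and misses $\partial C$, so it lies in $C$. It is also $S$-invariant. Hence $\Lambda \supset \Lambda(S) = \partial \Hyp^3$, contrary to Lemma \ref{limit}.

\medskip\noindent\emph{Step 3: conclusion.}

By Steps 1 and 2, the connected set $C/H$ is covered by $n$ balls of radius $8nL$. Its diameter is therefore at most $16n^2L$.

Let $z \in Z$. The fundamental group of $Z/H$, based at the image of $z$, is generated by loops of length at most $2L$. So some nontrivial element of $H$ moves $z$ by at most $2L$. Its axis lies in $C$, and \eqref{axis} gives $d(z,C) \le 2L$. The closed $2L$-neighborhood of $C$ is thus a convex $H$-invariant set containing $Z$. Each of its points is within $2L+16n^2L+2L \le 17n^2L$ of $Z$.
\end{proof}

\section{Carrier Graphs}\label{carrier}

\begin{definition}
A \emph{carrier graph} is a finite connected graph $X$ together with a $\pi_1$-surjective map $X \to M$.
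\end{definition}

Pulling back the covering $\Hyp^3 \to M$ gives a \emph{connected} graph $\hat X$ with a free $\Gamma$-action and an equivariant map to $\Hyp^3$. Conversely, any such graph with finite quotient comes from a carrier graph.

\medskip\noindent\emph{Standing Assumption:} In this section $\rank(\Gamma) \le 2g$, so there are carrier graphs with first Betti number at most $2g$. Among them, fix a graph $X$ whose length exceeds the infimum by less than $1$. Removing leaves, erasing vertices of valence two and straightening edges do not increase length. We may therefore assume that the edges of $X$ are geodesic and that every vertex has valence at least three. Then $X$ has at most $6g-3$ edges.

\medskip
The choice of $X$ enters through the following move.

\begin{lemma}[Sliding an Edge]\label{slide}
Let $a$ be an endpoint and $x$ an interior point of an edge of $\hat X$. Suppose that $y \in \hat X$ is joined to $a$ by a path in $\hat X$ that avoids all $\Gamma$-translates of the open segment $(a,x)$. Then $d(x,y) > d(x,a)-1$.
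\end{lemma}

\begin{proof}
Subdivide $\hat X$ at the orbits of $x$ and $y$. Delete the translates of $(a,x)$, and add the translates of a new geodesic edge from $y$ to $x$. The result is connected, since $x$ is still joined to $a$ by way of $y$. Its quotient is thus a carrier graph, with the same Euler characteristic as $X$. The length has dropped by $d(x,a)-d(x,y)$, which must be less than $1$.
\end{proof}

\begin{prop}[Adding a Short Edge]\label{edge}
Let $Y \subset X$ be a subgraph that contains every vertex and has length at most $L$, where $L \ge n$. If every loop in $Y$ represents an element of $S$, then some edge of $X$ outside $Y$ has length at most $85n^2L$.
\end{prop}

\begin{proof}
Set $K = 17n^2L$, and suppose that every edge outside $Y$ is longer than $5K$. Let $\hat Y \subset \hat X$ be the preimage of $Y$. The subgroup $H_1(Y) \subset H_1(X)$ lies in the kernel of the surjection $H_1(X) \to \Gamma/S \cong \BZ$, so it has rank less than $2g$. Hence the stabilizer of each component $Z$ of $\hat Y$ is a subgroup of $S$ with fewer than $2g$ generators. By Proposition \ref{hull}, the $K$-neighborhood of $Z$ contains every geodesic segment with endpoints in $Z$, and also the axis of every nontrivial element stabilizing $Z$.

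For an oriented edge $e$ of $\hat X$ outside $\hat Y$, running from $a$ to $a'$, define the half-space
$$W_e = \{ p \in \Hyp^3 : d(p,a') \le d(p,a) \}.$$
Its distance from $a$ is half the length of $e$, which exceeds $\frac52K > 2K+3$.

\medskip\noindent\emph{Claim. If $e$ and $f$ are distinct oriented edges outside $\hat Y$ that start in the same component $Z$ of $\hat Y$, then $W_e \cap W_f = \emptyset$.}

\medskip
Write $e = [a,a']$ and $f = [b,b']$ with $a,b \in Z$, and suppose that $o \in W_e \cap W_f$. By symmetry we may assume $d(o,b) \le d(o,a)$. Let $x$ be the point of $e$ at distance $2K$ from $a$. Lemma \ref{slide} gives
\begin{equation}\label{far}
d(x,z) > 2K-1 \quad \text{for all } z \in Z.
\end{equation}
We pass from $e$ to $f$ across three triangles.
\begin{enumerate}
\item In the triangle $a\,a'\,o$, the side $[a',o]$ lies in $W_e$ and so is more than $1$ away from $x$. Thus $x$ is within $1$ of a point $x_1 \in [a,o]$.
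\item In the triangle $a\,b\,o$, the side $[a,b]$ lies within $K$ of $Z$, so by \eqref{far} it is more than $1$ away from $x_1$. Thus $x_1$ is within $1$ of a point $x_2 \in [b,o]$. Moreover,
$$d(b,x_2) = d(b,o)-d(x_2,o) \le d(a,o)-d(x_2,o) \le d(a,x_2) \le 2K+2 .$$
\item In the triangle $b\,b'\,o$, the side $[b',o]$ lies in $W_f$ and so is more than $1$ away from $x_2$. Thus $x_2$ is within $1$ of a point $y \in f$.
\end{enumerate}
We have found $y \in f$ with $d(x,y) \le 3$ and $d(b,y) \le 2K+3$.

Suppose first that $f$ is not a translate of $e$ as an oriented edge. Join $a$ to $b$ within $Z$, and continue along $f$ to $y$. This path avoids the translates of $(a,x)$. Indeed, $f$ contains such a translate only if it is a translate of the reverse of $e$. In that case the translate occupies the last $2K$ of $f$, which $[b,y]$ does not reach. Lemma \ref{slide} now gives $3 > 2K-1$, which is false.

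Suppose instead that $f = \gamma e$. Then $\gamma \ne 1$, and $\gamma Z = Z$ because $\gamma a = b$. By \eqref{far}, $d(b,y) \ge d(b,x)-3 > 2K-4$. Since $\gamma x$ is the point of $f$ at distance $2K$ from $b$, we get $d(y,\gamma x) \le 4$ and so $d(x,\gamma x) \le 7$. By \eqref{axis}, $x$ is within $n$ of the axis of $\gamma$. It is therefore within $K+n < 2K-1$ of $Z$, contrary to \eqref{far}. The claim is proved.

\medskip
Collapse each component of $\hat Y$ to a point, obtaining from $\hat X$ a connected graph $T$. If $e,f$ are consecutive edges of a path in $T$ without backtracking, the claim applied to $f$ and the reverse of $e$ shows that $W_f$ lies in the interior of $W_e$. So $T$ has no cycles and is a tree.

The group $\Gamma$ acts on $T$ without inversions and with trivial edge stabilizers. Being one-ended, $\Gamma$ is neither a nontrivial free product nor infinite cyclic, so it fixes a vertex of $T$. This is impossible, as the vertex stabilizers lie in $S$.
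\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

We first check that a single loop around the circle controls the size of $M$.

\begin{prop}[One Loop Bounds the Diameter]\label{waist}
If a loop $\beta$ in $M$ represents an element outside $S$, then $\diam(M) \le \diam(\beta)+2n$.
\end{prop}

\begin{proof}
Traversed infinitely often in both directions, $\beta$ lifts to a path joining the two ends of $N$. Every small fiber is homotopic to a level surface, so it has odd intersection number with this path. By Theorem \ref{fill}, each point of $M$ is therefore within $n$ of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rank(\Gamma) \ne 2g+1$. Then $\rank(\Gamma) \le 2g$, and we may take $X$ as in Section \ref{carrier}. Let $Y_0$ be the vertex set of $X$, and put $L_i = n^{4i+1}$. Suppose that $Y_i$ has length at most $L_i$ and that all its loops lie in $S$. Adding the edge given by Proposition \ref{edge} produces a subgraph $Y_{i+1}$ of length at most $(1+85n^2)L_i \le L_{i+1}$.

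Since $X$ has at most $6g-3$ edges, the process stops at some $Y_k$ with $k \le 6g-3$. This subgraph contains a loop outside $S$, and that loop has diameter at most $L_k$. By Proposition \ref{waist},
$$\diam(M) \le n^{24g-11}+2n \le n^{24g}.$$

It follows that $M$ has a cover by balls of radius $\epsilon/4$ whose number is bounded in terms of $\epsilon$ and $g$. The nerve of this cover is homotopy equivalent to $M$, and there are finitely many possible nerves. By Mostow rigidity, there are finitely many possibilities for $M$.
\end{proof}

\appendix
\section{Limit Sets of Subgroups of the Fiber Group}\label{app}

We prove Lemma \ref{limit} using the projection from \cite{mitra}. The constants here may depend on $M$, since the lemma is purely qualitative.

\begin{proof}[Proof of Lemma \ref{limit}]
Choose a smooth fiber of $M$ and give it an auxiliary hyperbolic metric. Its preimage $P \subset \Hyp^3$ is a stack of $S$-invariant planes $P_k$, $k \in \BZ$, each isometric to $\Hyp^2$ in the lifted metric. A flow transverse to the fibers gives maps $\psi_k : P_k \to P_{k+1}$ that are uniformly bilipschitz and move points a bounded distance in $\Hyp^3$. By a \emph{move} we mean an application of some $\psi_k^{\pm1}$, or a step of length at most $1$ within some $P_k$. As $M$ is compact, two points of $P$ at distance $t$ in $\Hyp^3$ are joined by $O(t+1)$ moves.

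Acting on $P_0$, the group $H$ is a finitely generated Fuchsian group of infinite covolume, so its limit set is not the whole circle. Hence some orbit $Hp$ lies in a closed half-plane $U_0 \subset P_0$. Transporting the ideal boundary of $U_0$ by the maps $\psi_k^{\pm1}$ determines half-planes $U_k \subset P_k$. Let $U = \bigcup_k U_k$, and let $\rho : P \to U$ be the nearest point projection $P_k \to U_k$ on each plane.

The map $\rho$ is $1$-Lipschitz on each plane. It also commutes with each $\psi_k$ up to a uniformly bounded error. This holds because the projection of a point to a geodesic is coarsely the center of the triangle they span, and quasi-isometries of $\Hyp^2$ coarsely preserve geodesics and centers. So one move changes the value of $\rho$ by a bounded amount, and $\rho$ is a coarsely Lipschitz retraction for the metric of $\Hyp^3$.

Consequently, two points of $U$ at distance $t$ are joined by a chain of $O(t+1)$ bounded steps within $U$. Shortest such chains are uniform quasigeodesics. By the Morse Lemma, geodesic segments with endpoints in $U$ stay within a bounded distance of $U$.

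Suppose that $\Lambda(H) = \partial\Hyp^3$. Then every point of $\Hyp^3$ lies on a limit of geodesic segments with endpoints in $Hp \subset U$, and so is within a bounded distance of $U$. Since $\rho$ is coarsely Lipschitz and fixes $U$, it moves all points of $P$ a bounded distance in $\Hyp^3$. But $\rho$ moves points of $P_0 \setminus U_0$ arbitrarily far in $P_0$. It then moves them arbitrarily far in $\Hyp^3$ as well, because $S$ acts cocompactly on $P_0$ and properly on $\Hyp^3$. This is a contradiction.
\end{proof}

\end{document}
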